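\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathsf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\res}{\operatorname*{res}}

\begin{document}

\title{BKP and Hurwitz numbers of all closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Natanzon and Orlov showed that hypergeometric tau functions of the BKP hierarchy of Kac and van de Leur generate
weighted Hurwitz numbers of $\mathbb{RP}^2$. We allow a closed base surface of any Euler characteristic $\E$ and,
besides one free profile, any number of branch points with arbitrary weights on their cycles. We prove that the
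generating series is a BKP tau function if and only if $\E-\sum_i(1-1/\rho_i)\ge1$, where $\rho_i$ is the rank of the
Hankel matrix of the weights at the $i$-th point. The criterion yields a new family of tau functions, which count
coverings of the sphere and do not solve the KP hierarchy. We also show that, in a large class of weighted sums,
content products are the only integrable weights on $\mathbb{RP}^2$, and that no weight is integrable for $\E\le0$.
Finally we extend the projective series by infinitely many parameters which record the profile over a line.
\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 14N10, 37K10, 05A15, 05E05.

\section{Introduction}

Okounkov \cite{Oko} proved that the series counting coverings of the sphere with two arbitrary profiles and any
number of simple branch points solves the Toda lattice hierarchy. Goulden and Jackson \cite{GJ} admitted further
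branch points of arbitrary type, provided that only the number of preimages of each such point is recorded. These
series are hypergeometric tau functions \cite{OS}. They underlie the theory of weighted Hurwitz numbers \cite{GPH}
and its relation to topological recursion \cite{ACEH,BDKS}. Alexandrov, Mironov, Morozov and Natanzon
\cite{AMMN1,AMMN2} observed that KP integrability is lost when a third profile carries generic weights, although it
survives for special ones.

Natanzon and Orlov \cite{NO} found the counterpart of this theory for the projective plane. They showed that the
series
\begin{equation}\label{NO}
\sum_{\ell(\lambda)\le N} r_\lambda\, s_\lambda(\bp),\qquad r_\lambda:=\prod_{(i,j)\in\lambda}r(j-i),
\end{equation}
which is a tau function \cite{OST} of the BKP hierarchy of Kac and van de Leur \cite{KL}, generates weighted sums of
Hurwitz numbers of $\mathbb{RP}^2$ with one arbitrary profile, in degrees up to $N$. They also wrote down series with
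several profiles and other base surfaces, and noted that these need not be tau functions. Such series continue to
arise from matrix models \cite{LO}. A different non-orientable counting problem, governed by zonal polynomials, was
developed in \cite{CD}; for special weights it also leads to the BKP hierarchy \cite{BCD1,BCD2}.

Here we decide which of the series with several profiles are tau functions. The starting point is the formula of
Frobenius and of Mednykh and Pozdnyakova \cite{LZ,MP} for the Hurwitz numbers of a closed connected surface of Euler
characteristic $\E$:
\begin{equation}\label{Frob}
H^{\E}(\Delta^{1},\dots,\Delta^{f})=\sum_{|\lambda|=d}\Big(\frac{\dim\lambda}{d!}\Big)^{\E}
\prod_{i=1}^f\varphi_\lambda(\Delta^{i}),\qquad
\varphi_\lambda(\Delta)=|C_\Delta|\frac{\chi_\lambda(\Delta)}{\dim\lambda}.
\end{equation}
Fix $m+1$ branch points. Over the first one, a cycle of length $k$ gets the weight $p_k$. Over the $i$-th of the
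other $m$ points it gets the weight $u_iq^{(i)}_k$, where $\bq^{(i)}=(q^{(i)}_1,q^{(i)}_2,\dots)$ is an arbitrary
nonzero complex sequence and the variable $u_i$ counts the preimages of that point. Allowing also a content product,
we obtain the generating series
\begin{equation}\label{Z}
Z(\bp)=\sum_\lambda\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^{\E-1-m}r_\lambda\,s_\lambda(\bp)
\prod_{i=1}^m s_\lambda(u_i\bq^{(i)}).
\end{equation}
Let $\rho_i\in\{1,2,\dots,\infty\}$ be the rank of the Hankel matrix $(q^{(i)}_{a+b+1})_{a,b\ge0}$. Our main result,
Theorem \ref{main}, says that for nowhere vanishing $r$
\begin{equation}\label{crit}
Z\ \text{is a BKP tau function}\quad\Longleftrightarrow\quad \E-\sum_{i=1}^m\Big(1-\frac1{\rho_i}\Big)\ge1 .
\end{equation}
The expression on the right is the Euler characteristic of an orbifold with cone points of orders $\rho_i$. So $Z$ is
integrable exactly when this orbifold, punctured at the first point, is not hyperbolic. The inequality has three kinds
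of solutions. Two of them are the series of \cite{NO} and the hypergeometric KP series. The third is the sphere with
two points of rank two. It contains, for instance, the series of maps counted by the degrees of their faces and by the
numbers of their even and odd vertices. As far as we know, both this family and the ``only if'' part of (\ref{crit})
are new. The integrability of the family rests on a Pfaffian identity of Okada \cite{Oka}. The pattern is reminiscent
of the ADE hierarchies attached to Fano orbifold curves \cite{MST}, but we do not use that theory.

Two further results concern the non-spherical case. In Theorem \ref{rigid} the weights need not be multiplicative over
cycles or over branch points. We show that for $\E=1$ only content products are integrable, which is the converse of
the theorem of \cite{NO}, and that for $\E\le0$ nothing is. In particular a second free branch point cannot be added
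on $\mathbb{RP}^2$. Theorem \ref{line} shows that a second profile can be placed over a projective line instead, and
finds all its integrable cycle weights.

Let us state the limits of these results. The times are always the $p_k$ themselves; we do not consider linear changes
of them. The ``only if'' part of (\ref{crit}) treats the $u_i$ as variables, and at special numerical values it fails.
For example, if $\bq^{(1)}=(1,1,\dots)$ and $u_1=1$, only one-row partitions contribute, and $Z$ is a KP tau function
for every surface. We do not classify such special values.

The paper is arranged as follows. Section \ref{sHur} relates the Hankel rank to Schur functions of hooks. Section
\ref{sBKP} collects what we need about the BKP hierarchy, including a necessary condition that does not involve the
discrete time. Section \ref{sMain} contains the proof of (\ref{crit}) and examples. Theorems \ref{rigid} and
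\ref{line} are proved in Sections \ref{sRigid} and \ref{sLine}. Two standard forms of the Hirota equations are
derived in the Appendix.

\section{Hurwitz numbers}\label{sHur}

\subsection{Definitions}

Let $\Delta^1,\dots,\Delta^f$ be partitions of $d$. The number $H^{\E}(\Delta^1,\dots,\Delta^f)$ counts $d$-fold
coverings, not necessarily connected, with these profiles over $f$ given points. Each covering has the weight
$1/|\mathrm{Aut}|$. In (\ref{Frob}), $\chi_\lambda$ is an irreducible character of $S_d$ and $C_\Delta$ is a
conjugacy class.

Schur functions are written in terms of the power sums $\bp=(p_1,p_2,\dots)$. Put $p_\Delta=\prod_j p_{\Delta_j}$
and $\bp_\infty=(1,0,0,\dots)$. Then \cite{Mac}
\[
s_\lambda(\bp_\infty)=\frac{\dim\lambda}{|\lambda|!},\qquad
\frac{s_\lambda(\bp)}{s_\lambda(\bp_\infty)}=\sum_\Delta\varphi_\lambda(\Delta)\,p_\Delta .
\]
Hence for $r=1$ the series (\ref{Z}) equals
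\[
\sum_{d\ge0}\ \sum_{\Delta,\Delta^1,\dots,\Delta^m\vdash d}H^{\E}(\Delta,\Delta^1,\dots,\Delta^m)\,p_\Delta
\prod_{i=1}^m u_i^{\ell(\Delta^i)}q^{(i)}_{\Delta^i}.
\]
As in \cite{NO}, a content product accounts for further branch points, through the identity
$\sum_\Delta\varphi_\lambda(\Delta)u^{\ell(\Delta)}=\prod_{(i,j)\in\lambda}(u+j-i)$.

\subsection{Hooks and the Hankel rank}

We use shifted Frobenius coordinates. If $\lambda$ has $\kappa$ boxes on its diagonal, we write
\[
\lambda=(x_1,\dots,x_\kappa|y_1,\dots,y_\kappa),\qquad x_i=\lambda_i-i,\quad y_i=i-1-\lambda'_i,
\]
so that $x_1>\dots>x_\kappa\ge0>y_\kappa>\dots>y_1$. The hook $(x|y)$ has the contents $y+1,\dots,x$. A function of
the form $\prod_i\alpha(x_i)\beta(y_i)$ will be called a \emph{diagonal factor}. Every content product is a diagonal
factor.

For a sequence $\bq$ define the matrix
\[
M_{\bq}(x,y)=(x-y)\,s_{(x|y)}(\bq),\qquad x\ge0>y .
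\]
The Giambelli formula reads
\begin{equation}\label{Giam}
s_\lambda(\bq)=\det\Big(\frac{M_\bq(x_i,y_j)}{x_i-y_j}\Big)_{i,j=1}^\kappa .
\end{equation}
Two such matrices are \emph{equivalent} if they differ by a nowhere vanishing factor $\alpha(x)\beta(y)$. For example
$M_{\bp_\infty}(x,y)=1/(x!\,(-y-1)!)$ is equivalent to $1$.

Let $\rho(\bq)$ be the rank of $(q_{a+b+1})_{a,b\ge0}$. By Kronecker's theorem \cite[Ch.~XV, \S10]{Gan}, it is the
least order of a linear recurrence with constant coefficients satisfied by $\bq$, and if it is finite then the leading
minor of size $\rho(\bq)$ is nonzero.

\begin{Lemma}\label{rank}
The rank of $M_\bq$ equals $\rho(\bq)$.
\end{Lemma}

\begin{proof}
Put $q(z)=\sum q_kz^k$ and $h(z)=\exp\sum q_kz^k/k$. With $a=x$ and $b=-y-1$, the generating function of hooks is
$\sum s_{(x|y)}(\bq)z^a(-w)^b=(h(z)/h(w)-1)/(z-w)$, see \cite[I.3]{Mac}. Applying $1+z\partial_z+w\partial_w$ gives
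\begin{equation}\label{gen}
\sum_{a,b\ge0}M_\bq(x,y)\,z^a(-w)^b=\frac{h(z)}{h(w)}\cdot\frac{q(z)-q(w)}{z-w}.
\end{equation}
The last factor is $\sum q_{a+b+1}z^aw^b$. Multiplication by $h(z)$ and by $1/h(w)$ acts on this matrix by
unitriangular row and column operations.
\end{proof}

We write $[\,\cdot\,]$ for the indicator of a condition.

\begin{Lemma}\label{expand}
Let $q_g$ be the first nonzero term of $\bq$, and put $u=\epsilon^{-g}/q_g$. Then $M_{u\bq}$ is equivalent to a matrix
\[
M(x,y)=[x\equiv y \bmod g]+O(\epsilon)
\]
in which the coefficient of each power of $\epsilon$ is a polynomial in $x,y$ on each pair of residue classes modulo
$g$. If $g=1$ and $\rho(\bq)=2$, then $\partial_x\partial_y\log M=\gamma\epsilon^2+O(\epsilon^3)$ with a constant
$\gamma\ne0$.
\end{Lemma}

\begin{proof}
We may assume $q_g=1$. Replacing $uq_k$ by $\tilde q_k=\epsilon^{k-g}q_k$ multiplies the matrix by $\epsilon^{x-y}$.
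For $\tilde\bq$, the coefficient of each power of $\epsilon$ in (\ref{gen}) is $\exp((z^g-w^g)/g)$ times a polynomial
in $z,w$. For $\epsilon^0$ this polynomial is $\sum_{k+l=g-1}z^kw^l$.

Let $n=\lfloor a/g\rfloor$ and $\nu=\lfloor k/g\rfloor$. The coefficient of $z^a$ in $z^k\exp(z^g/g)$, divided by
$g^{-n}/n!$, equals
\[
[a\equiv k \bmod g]\ g^\nu\, n(n-1)\cdots(n-\nu+1).
\]
The same holds for $w$, with $-g$ in place of $g$ in the powers. Dividing the coefficient of $z^aw^b$ in (\ref{gen})
by these two normalizing factors, we obtain $M$ with the stated properties.

For $g=1$ we have
\[
\frac{\tilde q(z)-\tilde q(w)}{z-w}=\frac{\tilde q(z)\tilde q(w)}{zw}+\epsilon^2(q_3-q_2^2)\,zw+O(\epsilon^3).
\]
Hence $M=\alpha(x)\beta(y)+\epsilon^2(q_3-q_2^2)\,x(y+1)+O(\epsilon^3)$ with $\alpha,\beta=1+O(\epsilon)$. So
$\gamma=q_3-q_2^2$, and this is nonzero when $\rho(\bq)=2$.
\end{proof}

\section{BKP tau functions}\label{sBKP}

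\subsection{The hierarchy and some of its solutions}

Put $V(\bp,z)=\sum p_kz^k/k$ and $[z]=(z,z^2,\dots)$. The hierarchy of \cite{KL} is the following system for formal
series $\tau_n(\bp)$, $n\in\mathbb Z$:
\begin{multline}\label{Hir}
\res_z z^{n-n'-2}e^{V(\bp-\bp',z)}\tau_{n-1}(\bp-[z^{-1}])\,\tau_{n'+1}(\bp'+[z^{-1}])\\
+\res_z z^{n'-n-2}e^{V(\bp'-\bp,z)}\tau_{n+1}(\bp+[z^{-1}])\,\tau_{n'-1}(\bp'-[z^{-1}])
=\frac{1-(-1)^{n+n'}}2\,\tau_n(\bp)\tau_{n'}(\bp').
\end{multline}
We call a series $Z$ a \emph{BKP tau function} if $Z=\tau_0$ for some solution, with coefficients in any field
containing those of $Z$. Nothing is assumed about the other $\tau_n$, so our negative results do not depend on how the
discrete time is introduced.

Write $\tau_n=\sum_\lambda c_{S(\lambda,n)}s_\lambda(\bp)$, where $S(\lambda,n)=\{\lambda_i-i+n:i\ge1\}$. Let $\oplus$
denote the symmetric difference of sets, and put $S_0=\{-1,-2,\dots\}$. Then
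$S(\lambda,0)=S_0\oplus\{x_1,\dots,x_\kappa,y_\kappa,\dots,y_1\}$. The system (\ref{Hir}) is equivalent to Cartan's
relations for a pure spinor (see the Appendix): whenever $S\oplus T=\{z_1>\dots>z_k\}$,
\begin{equation}\label{Car}
\sum_{i=1}^k(-1)^{i-1}c_{S\oplus\{z_i\}}\,c_{T\oplus\{z_i\}}=\frac{1-(-1)^k}2\,c_Sc_T .
\end{equation}

The next lemma is well known.

\begin{Lemma}\label{sol}
\textup{(a)} The coefficients $c_S\equiv1$ give a solution.

\textup{(b)} Let $\omega$ be a skew-symmetric function on $\mathbb Z^2$. For $I=\{z_1>\dots>z_k\}$ put
$c_{S_0\oplus I}=\Pf(\omega(z_i,z_j))$ if $k$ is even, and $c_{S_0\oplus I}=0$ if $k$ is odd. This gives a solution.

\textup{(c)} For arbitrary numbers $t_z$, the substitution $c_S\mapsto c_S\prod_{z\in S\oplus S_0}t_z$ preserves
solutions. Thus the Schur coefficients of a BKP tau function may be multiplied by any diagonal factor.

\textup{(d)} Multiplying all $\tau_n$ by the exponential of one linear form in $\bp$ preserves solutions.
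\end{Lemma}

\begin{proof}
Part (a) is immediate from (\ref{Car}). In case (b), relation (\ref{Car}) is the quadratic identity for Pfaffians
proved in \cite{DW}. In (c), all terms of (\ref{Car}) acquire the same factor. In (d), all terms of (\ref{Hir})
acquire the same factor.
\end{proof}

If $\omega(z,z')$ vanishes unless exactly one of $z,z'$ is negative, the Pfaffian in (b) for $S(\lambda,0)$ is
$\det(\omega(x_i,y_j))$. The series with such coefficients are exactly the KP tau functions with constant term $1$.

\subsection{A necessary condition}

We say that a function $D(\xi;\eta)$ of two groups of variables \emph{splits} if
\[
D(\xi;\eta)D(\xi';\eta')=D(\xi;\eta')D(\xi';\eta)
\]
identically. Over a field this means $D=A(\xi)C(\eta)$. Below $\xi=(x,x')$ and $\eta=(y,y')$.

For a series $\sum c_\lambda s_\lambda$ with $c_\emptyset=1$, define the \emph{Giambelli defect}
\[
D(x,x';y,y')=c_{(x,x'|y,y')}-c_{(x|y)}c_{(x'|y')}+c_{(x|y')}c_{(x'|y)},\qquad x>x'\ge0>y'>y .
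\]
It vanishes for KP tau functions. The following lemma eliminates the neighbours of $\tau_0$; for an elimination at the
level of differential equations see \cite{BCD2}.

\begin{Lemma}\label{nec}
For a BKP tau function with $c_\emptyset=1$ the defect splits, and all $c_\lambda$ are determined by those with
$\kappa\le2$.
\end{Lemma}

\begin{proof}
Put $\omega(z,z')=c_{S_0\oplus\{z,z'\}}$ for $z>z'$. Take $S=S_0\oplus\{z_1\}$ and $T=S_0\oplus\{z_2,\dots,z_{2k}\}$
in (\ref{Car}). The result is the expansion of a Pfaffian along its first row. By induction,
$c_{S_0\oplus I}=\Pf(\omega)_I$ for all even $I$. For $k=2$ this says
\[
D(x,x';y,y')=\omega(x,x')\,\omega(y',y).
\]
In the Pfaffian giving $c_\lambda$, every term has as many factors $\omega(x_i,x_j)$ as factors $\omega(y_j,y_i)$.
So $c_\lambda$ is a polynomial in the hook coefficients and the values of $D$.
\end{proof}

Call a function \emph{even} if it is invariant under each of the exchanges $x\leftrightarrow x'$ and
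$y\leftrightarrow y'$, and \emph{odd} if it changes sign under each of them.

\begin{Lemma}\label{parity}
Let $D=D_++D_-$ be a power series with polynomial coefficients in $x,x',y,y'$, with $D_+$ even and $D_-$ odd. If $D$
splits, then $D_+=0$ or $D_-=0$.
\end{Lemma}

\begin{proof}
Take $\xi'=(x',x)$ and $\eta'=(y',y)$. Then $(D_++D_-)^2=(D_+-D_-)^2$, so $D_+D_-=0$.
\end{proof}

\section{BKP tau functions generating Hurwitz numbers}\label{sMain}

\begin{Theorem}\label{main}
Let $\E\le2$. Let $\bq^{(1)},\dots,\bq^{(m)}$ be nonzero complex sequences with Hankel ranks $\rho_i$, let
$u_1,\dots,u_m$ be independent variables, and let $r$ be nowhere zero. The series \textup{(\ref{Z})} is a BKP tau
function if and only if $\E-\sum_i(1-1/\rho_i)\ge1$, that is, in exactly the following cases:
\begin{itemize}
\item[\textup{(i)}] $\E=1$ and all $\rho_i=1$;
\item[\textup{(ii)}] $\E=2$ and at most one $\rho_i$ exceeds $1$;
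\item[\textup{(iii)}] $\E=2$, two of the $\rho_i$ equal $2$, and the others equal $1$.
\end{itemize}
It is a KP tau function only in case \textup{(ii)}. In cases \textup{(i)--(iii)} it is a BKP tau function also for
all numerical values of the $u_i$ and for all $r$, with or without zeros.
\end{Theorem}

Throughout the proof $M_i$ denotes $M_{u_i\bq^{(i)}}$ or an equivalent matrix. By Lemma \ref{rank} its rank is
$\rho_i$. By Lemma \ref{sol}(c) we may take $r=1$. The Schur coefficients of $Z$ are then
\[
c_\lambda=s_\lambda(\bp_\infty)^{\E-1}\prod_{i=1}^m\frac{s_\lambda(u_i\bq^{(i)})}{s_\lambda(\bp_\infty)} .
\]

\subsection{Sufficiency}

If $M_i$ has rank at most one, then by (\ref{Giam}) the $i$-th factor of $c_\lambda$ is a diagonal factor, and we may
omit it. In case (i) this leaves $c_\lambda=1$, and Lemma \ref{sol}(a) applies. In case (ii) it leaves a single Schur
function, which is a determinant by (\ref{Giam}).

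In case (iii) it leaves $c_\lambda=s_\lambda(u_1\bq^{(1)})s_\lambda(u_2\bq^{(2)})/s_\lambda(\bp_\infty)$. Let
$\langle\ ,\ \rangle$ be the determinant of two plane vectors. Since $M_1$ and $M_2$ have rank at most two, there are
plane vectors $\ba_z,\bb_z$, $z\in\mathbb Z$, with
\[
M_{u_1\bq^{(1)}}(x,y)=\langle\ba_x,\ba_y\rangle,\qquad M_{u_2\bq^{(2)}}(x,y)=\langle\bb_x,\bb_y\rangle .
\]
We use Okada's identity \cite[Theorem 4.7]{Oka} in its homogeneous form \cite[Section 3]{IOTZ}. For distinct
$z_1,\dots,z_{2k}$ it states that
\begin{equation}\label{Okada}
\mathcal P(\ba,\bb):=\Pf\Big(\frac{\langle\ba_{z_i},\ba_{z_j}\rangle\langle\bb_{z_i},\bb_{z_j}\rangle}{z_i-z_j}\Big)
=\frac{\mathcal V(\ba)\,\mathcal V(\bb)}{\prod_{i<j}(z_i-z_j)},
\end{equation}
where $\mathcal V(\ba)$ is the determinant whose $i$-th row is $(\ba_{z_i},z_i\ba_{z_i},\dots,z_i^{k-1}\ba_{z_i})$.

Let $\bn_z=(1,0)$ for $z\ge0$ and $\bn_z=(0,1)$ for $z<0$. By (\ref{Okada}),
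\[
\mathcal P(\ba,\bb)\,\mathcal P(\bn,\bn)=\mathcal P(\ba,\bn)\,\mathcal P(\bn,\bb).
\]
Take the points $x_1,\dots,x_\kappa,y_\kappa,\dots,y_1$ of a partition $\lambda$. The three Pfaffians that involve
$\bn$ are then determinants. By (\ref{Giam}),
\[
\mathcal P(\ba,\bn)=s_\lambda(u_1\bq^{(1)}),\qquad \mathcal P(\bn,\bb)=s_\lambda(u_2\bq^{(2)}),\qquad
\mathcal P(\bn,\bn)=\det\Big(\frac1{x_i-y_j}\Big).
\]
The last determinant is $s_\lambda(\bp_\infty)$ up to a nowhere vanishing diagonal factor. Thus $c_\lambda$ is a
diagonal factor times $\mathcal P(\ba,\bb)$, and Lemma \ref{sol}(b),(c) finishes the proof. In this solution $\tau_n$
vanishes for odd $n$, so it also solves the DKP hierarchy of \cite{JM}.

\subsection{The defect}

Put
\[
P=(x-y)(x'-y'),\qquad Q=(x-y')(x'-y),\qquad \delta=Q-P=(x-x')(y'-y),
\]
\[
X_i=M_i(x,y)M_i(x',y'),\qquad Y_i=M_i(x,y')M_i(x',y),\qquad E_i=X_i-Y_i,
\]
\[
W_i=\frac{E_i}{\delta},\qquad \Pi_i=\frac{QX_i-PY_i}{\delta}=X_i+PW_i .
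\]
The $E_i$ are the $2\times2$ minors of $M_i$. So $E_i=0$ if and only if $\rho_i=1$, and $E_i$ splits if and only if
$\rho_i\le2$. The functions $P+Q$, $X_i+Y_i$, $W_i$ and $\Pi_i$ are even. The function $\delta$ is odd and splits.

We apply (\ref{Giam}) and drop nowhere vanishing diagonal factors, which do not affect splitting. On the partitions
$(x|y)$ and $(x,x'|y,y')$, the function $s_\lambda(\bp_\infty)$ becomes $1/(x-y)$ and $\delta/(PQ)$ respectively, and
the $i$-th factor of $c_\lambda$ becomes $M_i(x,y)$ and $\Pi_i$. Therefore
\begin{equation}\label{D}
D=\Big(\frac{\delta}{PQ}\Big)^{\E-1}\prod_i\Pi_i-P^{1-\E}\prod_iX_i+Q^{1-\E}\prod_iY_i .
\end{equation}
For $\E=2$, substituting $\Pi_i=X_i+PW_i$ and $Y_i=X_i-\delta W_i$ gives
\begin{align}
D&=\delta\,W_1W_2=E_1E_2/\delta &&(m=2),\label{D2}\\
D&=\delta\,\big(X_1W_2W_3+W_1X_2W_3+W_1W_2X_3+(P-\delta)W_1W_2W_3\big) &&(m=3).\label{D3}
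\end{align}
In case (i) we have $D=1$. In case (iii), $D\neq0$ at $(1,0;-2,-1)$, because there each $E_i$ is a nonzero multiple of
the leading Hankel minor of size two. So in these two cases $Z$ is not a KP tau function.

\subsection{Necessity}

By Lemma \ref{nec} it suffices to show that if (\ref{D}) splits, then one of (i)--(iii) holds.

Let $g_i$ be the index of the first nonzero term of $\bq^{(i)}$; note that $g_i\le\rho_i$. Normalize $M_i$ as in
Lemma \ref{expand}, with independent variables $\epsilon_i$. Let $G$ be the least common multiple of the $g_i$. When
$x,x',y,y'$ are confined to fixed residue classes modulo $G$, the defect is a power series in the $\epsilon_i$ whose
coefficients are rational functions. The admissible integer points are Zariski dense. Hence the splitting relation is
an identity of such series, and in it we may specialize, permute and differentiate the variables.

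If $g_i=1$, putting $\epsilon_i=0$ gives $M_i=1$, which \emph{deletes} the $i$-th point from (\ref{D}). We delete all
points of rank one. We shall often use the residue class
\begin{equation}\label{class}
x\equiv y\equiv1,\qquad x'\equiv y'\equiv0\pmod G .
\end{equation}
On it, a point with $g_i\ge2$ and $\epsilon_i=0$ has $X_i=1$, $Y_i=0$ and $\Pi_i=Q/\delta$.

\medskip\noindent\textbf{Step 1. The leading order.}
Let $j$ be the number of points with $g_i\ge2$, and put $k=j+1-\E$. Set all $\epsilon_i=0$. On the class
(\ref{class}),
\[
\delta^kD=P^{1-\E}Q^k-\delta^k\big(P^{1-\E}-[j=0]\,Q^{1-\E}\big).
\]
If $k\ge1$, then at $x'=x$ this equals $((x-y)(x-y'))^{j+2-2\E}$, which splits only if the exponent is zero. So either
$k\le0$ or $j=2\E-2$. This leaves $\E=1$ with $j=0$, and $\E=2$ with $j\le2$.

\medskip\noindent\textbf{Step 2. The projective plane.}
Let $\E=1$. All $g_i$ equal $1$, so we may delete all points but the $i$-th. Then $D=\Pi_i-E_i$. Here $\Pi_i$ is even
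and nonzero, and $E_i$ is odd. Lemma \ref{parity} gives $E_i=0$, so $\rho_i=1$. This is case (i).

\medskip\noindent\textbf{Step 3. Two points on the sphere.}
Let $\E=2$, $m=2$ and $\rho_1,\rho_2\ge2$. By (\ref{D2}) the product $E_1E_2$ splits. We show that
$\rho_1=\rho_2=2$.

Suppose first that one of the $g_i$ equals $1$, say $g_2=1$. Then $E_2$ is a nonzero series with polynomial
coefficients; let $E_2^0$ be its lowest nonzero coefficient. Choose a residue class on which $E_1\ne0$, and let
$E_1^0$ be the lowest nonzero coefficient of $E_1$ there. Both $E_1^0E_2$ and $E_1^0E_2^0$ split. The polynomial
$E_1^0E_2^0$ has the form $A(x,x')C(y,y')$, so by unique factorization $E_1^0$ splits. Cancelling $E_1^0$, we see that
$E_2$ splits. Since $E_2$ is nonzero on every residue class, we can cancel it in turn, and $E_1$ splits. Thus
$\rho_1=\rho_2=2$.

Now let $g_1,g_2\ge2$, and put $\epsilon_1=\epsilon_2=0$. Consider the values of $E_1E_2$ at pairs $(x,x')$ and
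$(y,y')$ congruent to $(1,0)$ or $(2,1)$ modulo $G$. The value is $1$ when the two pairs are congruent to each other,
and $[g_1=2][g_2=2]$ otherwise. Splitting forces $g_1=g_2=2$.

Next put only $\epsilon_1=0$. If $x\not\equiv x'$ and $y\not\equiv y'\pmod 2$, then $E_1=(-1)^{x-y}$. So $E_2$ splits
on such pairs. Take $x_1\equiv x_2\not\equiv x_0$ and $y_1\equiv y_2\not\equiv y_0\pmod2$. Sylvester's identity gives
\[
M_2(x_0,y_0)\,\det\big(M_2(x_a,y_b)\big)_{a,b=0}^2=\det\big(E_2(x_0,x_a;y_0,y_b)\big)_{a,b=1}^2=0 .
\]
Hence the $3\times3$ determinant vanishes on the whole residue class, unless $M_2$ is identically zero on the class of
$(x_0,y_0)$. The latter requires $x_0\not\equiv y_0$. There are two possibilities.
\begin{itemize}
\item The sequence $\bq^{(2)}$ has a nonzero term of odd index. Let $n\ge3$ be the least such index. For every hook
of size $n$ we have $s_{(x|y)}(u_2\bq^{(2)})=\pm u_2q^{(2)}_n/n\ne0$. Taking $x=0,1$ shows that $M_2$ is nonzero on
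both classes with $x\not\equiv y$.
\item All terms of odd index vanish. Then $M_2(x,y)=0$ for $x\not\equiv y$. If $x_0\not\equiv y_0$, the rows $x_1$
and $x_2$ are both supported in the column $y_0$, and the determinant is zero anyway.
\end{itemize}
So every $3\times3$ minor of $M_2$ with both parities among its rows and among its columns vanishes. This includes all
minors bordering the invertible submatrix with rows $0,1$ and columns $-1,-2$. Thus $\rho_2=2$, and by symmetry
$\rho_1=2$.

\medskip\noindent\textbf{Step 4. Three points on the sphere.}
It remains to exclude $\E=2$ with three or more points of rank at least two. By Step 1 we can delete all but three of
them, and arrange that $g_1\ge g_2\ge g_3=1$. All three $W_i$ are nonzero.

(a) Let $g_2\ge2$. Put $\epsilon_1=\epsilon_2=0$. On the class (\ref{class}), formula (\ref{D}) gives
$\delta D=\Pi_3+\delta W_3$. The first term is even, the second is odd, and both are nonzero. This contradicts Lemma
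\ref{parity}.

(b) Let $g_1\ge2$ and $g_2=1$. Put $\epsilon_1=0$. On the class (\ref{class}) we get $D=(\Pi_2\Pi_3-X_2X_3)/P$, that is,
\[
2D=\big(W_2(X_3+Y_3)+W_3(X_2+Y_2)+(P+Q)W_2W_3\big)+\delta W_2W_3 .
\]
The first summand is even and equals $2W_2\ne0$ at $\epsilon_3=0$. The second is odd and nonzero. Again this
contradicts Lemma \ref{parity}.

(c) Let all $g_i=1$. Deleting one point at a time, we see from Step 3 that all $\rho_i=2$. So each $W_i$ splits. Now
set $x'=x$ and $y'=y$. Then $X_i=M_i^2$ and $W_i=-M_i^2\,\partial_x\partial_y\log M_i$. Put $\psi_i=X_i/W_i$. By
(\ref{D3}), the function $D/(\delta W_1W_2W_3)$ becomes
\[
\Psi=\psi_1+\psi_2+\psi_3+(x-y)^2 .
\]
It splits, so $\Psi\Psi_{xy}=\Psi_x\Psi_y$. Since $W_i$ splits,
$\partial_x\partial_y\log\psi_i=2\,\partial_x\partial_y\log M_i=-2/\psi_i$. This says
$\psi_{i,xy}=-2+\psi_{i,x}\psi_{i,y}/\psi_i$. Hence
\begin{equation}\label{Liou}
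\Psi\cdot\Big(-8+\sum_{i=1}^3\frac{\psi_{i,x}\psi_{i,y}}{\psi_i}\Big)=\Psi_x\Psi_y .
\end{equation}
By Lemma \ref{expand}, $\psi_i=a_i\epsilon_i^{-2}+O(\epsilon_i^{-1})$ with a constant $a_i\ne0$. At $x=y=0$ we may
therefore write $\psi_{i,x}=b_i\epsilon_i^{-1}+O(1)$ and $\psi_{i,y}=b_i'\epsilon_i^{-1}+O(1)$. Substitute
$\epsilon_i=\epsilon/v_i$ and take the coefficient of $\epsilon^{-2}$ in (\ref{Liou}):
\[
\Big(\sum a_iv_i^2\Big)\Big(-8+\sum\frac{b_ib_i'}{a_i}\Big)=\Big(\sum b_iv_i\Big)\Big(\sum b_i'v_i\Big).
\]
A quadratic form of rank three is not a product of linear forms, so both sides vanish. The right side shows that all
$b_i$ or all $b_i'$ are zero. The left side then gives $-8=0$. This contradiction completes the proof of Theorem
\ref{main}. \qed

\subsection{Examples}

\textbf{Example 1.} For $\E=1$ and $\bq^{(i)}=(1,1,\dots)$ we recover the series (\ref{NO}), with no restriction on
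the degree. The cutoff $\ell(\lambda)\le N$ is the special case $r(-N)=0$.

\medskip\noindent\textbf{Example 2.} For $\E=2$ and $m=2$ the coverings are bipartite maps on oriented surfaces, and
$\bp$ records the degrees of the faces. The sequences $q_k=a\xi^k+b\eta^k$ have rank at most two. So we may divide the
black vertices into two types and the white vertices into two types, and record the number and the total degree of the
vertices of each of the four types. The resulting series is a BKP tau function.

\medskip\noindent\textbf{Example 3.} Taking $\bq^{(1)}=(0,1,0,0,\dots)$ in Example 2 gives ordinary maps, with the
weight $u_2q^{(2)}_k$ for a vertex of degree $k$. Their series is a BKP tau function if and only if $\bq^{(2)}$
satisfies a linear recurrence of order at most two. Thus one may count even and odd vertices separately, but one may
not separate the three residues of the degree modulo $3$.

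\medskip\noindent\textbf{Example 4.} If all $m$ sequences equal $(0,1,0,0,\dots)$, we get the brickwork profiles
$(2,\dots,2)$ of \cite{LO}. Here the $u_i$ only rescale the degree. On the sphere, the series is a KP tau function if
and only if $m\le1$, and a BKP tau function if and only if $m\le2$.

\section{General weighted sums of Hurwitz numbers}\label{sRigid}

Let $\mathcal W$ be the complex algebra of functions on partitions generated by the sums
\[
\sum_{(i,j)\in\lambda}(j-i)^k\,t^{j-i},\qquad k\ge0,\quad t\in\mathbb C^* .
\]
It contains the functions used in both parametrizations of \cite{NO}. For every partition $\Delta$ without parts equal
to $1$, it contains the function $\varphi_\lambda(\Delta,1^{|\lambda|-|\Delta|})$, extended by zero to
$|\lambda|<|\Delta|$; see \cite{KO,CGS}. Let $\hbar$ be a finite set of formal variables. For
$F\in\mathcal W[[\hbar]]$ put
\[
Z_F=\sum_\lambda\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^{\E-1}F(\lambda)\,r_\lambda\,s_\lambda(\bp).
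\]
By (\ref{Frob}), these series include all weighted sums of Hurwitz numbers in which each order in $\hbar$ involves
finitely many ramification patterns over the additional points, with coefficients polynomial in the degree.

\begin{Theorem}\label{rigid}
Let $\E\le1$, let $F\in\mathcal W[[\hbar]]$ with $F(\emptyset)=1$, and let $r$ be nowhere zero. Then $Z_F$ is a BKP
tau function if and only if $\E=1$ and $F$ is a content product.
\end{Theorem}

\begin{proof}
Sufficiency is Lemma \ref{sol}(a),(c). For necessity we may take $r=1$.

Each generator of $\mathcal W$ has the form $\sum_i(\Phi(x_i)-\Phi(y_i))$ with an exponential polynomial $\Phi$. So
the restriction of $F$ to partitions with $\kappa$ diagonal boxes extends to a function
$F(x_1,\dots,x_\kappa|y_1,\dots,y_\kappa)$ on $\mathbb Z^{2\kappa}$ with the following properties. Its coefficients
are exponential polynomials. It is symmetric in the $x_i$ and in the $y_i$. A pair of equal arguments $x_i=y_j$ may be
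cancelled.

Put $k=1-\E$, $X=F(x|y)F(x'|y')$ and $Y=F(x|y')F(x'|y)$. As in (\ref{D}),
\[
\delta^kD=(PQ)^kF(x,x'|y,y')-\delta^k(P^kX-Q^kY).
\]
An exponential polynomial that vanishes on an orthant vanishes on the whole lattice. The region $x>x'\ge0>y'>y$ is an
orthant in suitable integer coordinates. So by Lemma \ref{nec} the right side splits for all integer values of the
variables.

Let $k\ge1$. Apply the splitting relation to $\xi=\eta=(x,x)$ and $\xi'=\eta'=(y,y)$. We get
\[
0=(x-y)^{8k}\,F(x,x|y,y)\,F(y,y|x,x).
\]
Exponential polynomials form a free module over polynomials, so the factor $(x-y)^{8k}$ can be cancelled. Putting
$x=y$ then gives $0=1$. Hence $\E=1$.

Now $D=F(x,x'|y,y')-X+Y$, and $X=Y$ whenever $x=x'$ or $y=y'$. In particular $D(0,0;0,0)=1$, and splitting gives
\[
D=F(x,x'|0,0)\,F(0,0|y,y').
\]
So $D$ is even, and its odd part $Y-X$ vanishes. The equality $X=Y$ at $x'=y'=0$ reads $F(x|y)=F(x|0)F(0|y)$. Taking
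$y=x$, we see that $U(x):=F(x|0)$ is invertible and that $F(x|y)=U(x)/U(y)$. We also have
\[
F(x,x'|y,y')=F(x,x'|0,0)\,F(0,0|y,y').
\]
At $(y,y')=(x',0)$ this gives $F(x,x'|0,0)=U(x)U(x')$. At $(x,x')=(y',0)$ it gives $F(0,0|y,y')=1/(U(y)U(y'))$.

Thus for $\kappa\le2$ the function $F$ agrees with $\prod_iU(x_i)/U(y_i)$, which is the content product of
$U(x)/U(x-1)$. Both are coefficients of BKP tau functions, so by Lemma \ref{nec} they agree for all $\lambda$.
\end{proof}

\begin{Remark}
Take $F=s_\lambda(\bq)/s_\lambda(\bp_\infty)$ with $q_k=(1-t)^k/(1-t^k)$ and $t=\exp\hbar$. Since $q_1=1$ and
$q_k=O(\hbar^{k-1})$, we have $F\in\mathcal W[[\hbar]]$. Since $q_1q_3\ne q_2^2$, Lemma \ref{rank} shows that $F$ is
not a content product, and by the proof above the defect does not split. So the specialization
$p^{(2)}_k=1/(1-t^k)$ of a second profile on $\mathbb{RP}^2$ does not give a BKP tau function for generic $t$. For
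large matrix size this corrects an assertion in \cite[Section 8, Example 2]{NO}. The main theorem of that paper is not
affected.
\end{Remark}

\section{Projective Hurwitz numbers with a profile over a line}\label{sLine}

Fix a line $L\subset\mathbb{RP}^2$ that avoids the branch points. The degrees of the circles lying over $L$ form a
partition $\nu$ of $d$. Let $H^L(\nu;\Delta^1,\dots,\Delta^f)$ count the coverings with a given $\nu$. It is $1/d!$
times the number of solutions of
\[
R^2\sigma_1\cdots\sigma_f=1,\qquad R\in C_\nu,\quad\sigma_i\in C_{\Delta^i}.
\]
The cycle type $\tilde\nu$ of $R^2$ is obtained by replacing each even part $2k$ of $\nu$ by two parts $k$. Hence
$H^L(\nu;\dots)=H^2(\tilde\nu,\dots)\,|C_\nu|/|C_{\tilde\nu}|$, and (\ref{Frob}) gives
\[
H^L(\nu;\Delta^1,\dots,\Delta^f)=\sum_\lambda\frac{|C_\nu|}{d!}\chi_\lambda(\tilde\nu)\,\frac{\dim\lambda}{d!}
\prod_{i=1}^f\varphi_\lambda(\Delta^i).
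\]
Give a circle of degree $k$ a complex weight $\theta_k$. Keep one free profile, and weight the other branch points by
a content product. The generating series is then $Z_\theta=\sum_\lambda\vartheta_\lambda r_\lambda s_\lambda(\bp)$,
where
\begin{equation}\label{theta}
\sum_\lambda\vartheta_\lambda s_\lambda(\bp)=\sum_\nu\frac{|C_\nu|}{|\nu|!}\,\theta_\nu\,p_{\tilde\nu}
=\exp\Big(\sum_{k\ \mathrm{odd}}\frac{\theta_kp_k}k+\sum_{k\ge1}\frac{\theta_{2k}p_k^2}{2k}\Big).
\end{equation}
For $\theta_k\equiv1$ we have $\vartheta_\lambda\equiv1$ by Littlewood's identity, and $Z_\theta$ is the series
(\ref{NO}) with $N=\infty$.

\begin{Theorem}\label{line}
Let $r$ be nowhere zero. The series $Z_\theta$ is a BKP tau function if and only if, for some $\gamma\in\mathbb C$,
either $\theta_{2k}=\gamma^k$ for all $k$ or $\theta_{2k}=-\gamma^k$ for all $k$. The weights
$\theta_1,\theta_3,\theta_5,\dots$ are arbitrary.
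\end{Theorem}

\begin{proof}
By Lemma \ref{sol}(c),(d), we may take $r=1$ and change the odd weights at will. The rescaling
$p_k\mapsto\gamma^{k/2}p_k$ is a diagonal factor, so for sufficiency it is enough to treat $\theta_k\equiv1$ and
$\theta_k\equiv-1$. The first case is Lemma \ref{sol}(a). In the second, another identity of Littlewood
\cite[I.5, Ex.~9]{Mac} says that $\vartheta_\lambda$ is $\prod_i(-1)^{x_i+1}$ for self-conjugate $\lambda$ and zero
otherwise. Thus $\vartheta_\lambda=\det((-1)^{x_i+1}[x_i+y_j=-1])$, and we have a KP tau function.

For necessity let the odd weights be zero. Put
\[
\Theta(t)=\exp\sum_k\frac{\theta_{2k}t^k}k,\qquad f_{ij}=(z_i-z_j)\,\Theta(z_iz_j),\qquad
K=\frac{f_{12}f_{34}-f_{13}f_{24}+f_{14}f_{23}}{\prod_{i<j}f_{ij}} .
\]
The numerator is antisymmetric, so $K$ is a symmetric power series in $z_1,\dots,z_4$. Quotients of this kind are
studied in \cite{Knu}. For signs $s_i=\pm1$ we have
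\[
Z_\theta\Big(\sum_i s_i[z_i]\Big)=\prod_i\Theta(z_i^2)^{1/2}\prod_{i<j}\Theta(z_iz_j)^{s_is_j}.
\]
Substituting this into the identity (\ref{Fay}) of the Appendix gives $K=A(z_1,z_2)\,C(z_3,z_4)$ for some series $A$
and $C$.

At $z_4=0$ we have $f_{i4}=z_i$, so
\begin{equation}\label{three}
z_3f_{12}-z_2f_{13}+z_1f_{23}=K(z_1,z_2,z_3,0)\,z_1z_2z_3\,f_{12}f_{13}f_{23}.
\end{equation}
Moreover $f_{i3}=z_i+z_3(\theta_2z_i^2-1)+O(z_3^2)$. The terms linear in $z_3$ give
\[
K(z_1,z_2,0,0)=\phi(z_1z_2),\qquad \phi(t)=\frac{\Theta(t)-1-\theta_2t}{t^2\,\Theta(t)} .
\]
Since $K$ splits, $\phi(0)K=\phi(z_1z_2)\phi(z_3z_4)$.

If $\phi(0)=0$, then $\phi=0$. So $\Theta=1+\theta_2t$, which means $\theta_{2k}=-(-\theta_2)^k$.

If $\phi(0)\ne0$, the symmetry of $K$ gives $\phi(z_1z_2)\phi(z_3z_4)=\phi(z_1z_3)\phi(z_2z_4)$. Putting $z_3=z_4=0$
shows that $\phi$ is constant, and hence so is $K$. Write $K=\gamma^2$, choosing the sign of $\gamma$ so that
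$\gamma\ne-\theta_2$. Then $\Theta=(1+\theta_2t)/(1-\gamma^2t^2)$ has a pole at $t=1/\gamma$. The residue of
(\ref{three}) along $z_1z_2=1/\gamma$ gives $\gamma f_{13}f_{23}=1$ there. The term linear in $z_3$ of
$f_{13}f_{23}$ is $z_3(z_1+z_2)(\theta_2z_1z_2-1)$, so $\theta_2=\gamma$. Thus $\Theta=1/(1-\gamma t)$ and
$\theta_{2k}=\gamma^k$.
\end{proof}

\begin{Remark}
For $\theta_{2k}\equiv1$ the whole solution is explicit. Let $U(-1)=1$ and $U(x)=r(x)U(x-1)$. Apply parts (a), (d) and
(c) of Lemma \ref{sol}, with $t_z=U(z)$ for $z\ge0$ and $t_z=1/U(z)$ for $z<0$. This gives
\[
\tau_n=\Big(\prod_{z\in S(\emptyset,n)\oplus S_0}t_z\Big)\sum_\lambda\vartheta_\lambda\,s_\lambda(\bp)
\prod_{(i,j)\in\lambda}r(n+j-i).
\]
The other branch, $\theta_{2k}\equiv-1$, contains the weight $\operatorname{sgn}R$ that appears in the signed counts
of \cite{GI,Gui}.
\end{Remark}

\appendix
\section{Two forms of the Hirota equations}

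Let $|S\rangle$ be the standard basis of the semi-infinite wedge space, and let $\psi_z,\psi_z^*$ insert and remove
$z\in\mathbb Z$. The boson--fermion correspondence \cite{JM,KL} sends $|S(\lambda,n)\rangle$ to $s_\lambda$ in charge
$n$. It turns (\ref{Hir}) into
\[
\sum_z\big(\psi_z\tau\otimes\psi_z^*\tau+\psi_z^*\tau\otimes\psi_z\tau\big)
=\tau_{\rm even}\otimes\tau_{\rm odd}+\tau_{\rm odd}\otimes\tau_{\rm even},\qquad \tau=\sum_Sc_S|S\rangle,
\]
where the subscripts refer to the parity of the charge. Only the elements $z_i$ of $S\oplus T$ contribute to the
coefficient of $|S\rangle\otimes|T\rangle$. The sign of such a contribution is the parity of the total number of
elements of $S$ and of $T$ exceeding $z_i$, which is $(-1)^{i-1}$. This gives (\ref{Car}).

Next take $n=1$, $n'=-1$, $\bp=[z_1]+[z_2]-[z_3]$ and $\bp'=-[z_4]$ in (\ref{Hir}). The first residue is a sum over
the poles $z=1/z_1,\,1/z_2,\,1/z_4$, and the second comes from the pole $z=1/z_3$. With $z_{ij}=z_i-z_j$ and
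$\tau^{ij}=\tau_0([z_i]-[z_j])$, we obtain the Fay-type identity
\begin{multline}\label{Fay}
z_{12}z_{34}\,\tau_0(0)\,\tau_0([z_1]+[z_2]-[z_3]-[z_4])-z_{13}z_{24}\,\tau^{14}\tau^{23}
+z_{14}z_{23}\,\tau^{13}\tau^{24}\\
=\Big(\prod_{i<j}z_{ij}\Big)\,\tau_2([z_1]+[z_2])\,\tau_{-2}(-[z_3]-[z_4]).
\end{multline}

\begin{thebibliography}{99}\small

\bibitem{ACEH} A. Alexandrov, G. Chapuy, B. Eynard, J. Harnad, Weighted Hurwitz numbers and topological recursion,
arXiv:1806.09738.

\bibitem{AMMN1} A. Alexandrov, A. Mironov, A. Morozov, S. Natanzon, Integrability of Hurwitz partition functions,
J. Phys. A 45 (2012), 045209.

\bibitem{AMMN2} A. Alexandrov, A. Mironov, A. Morozov, S. Natanzon, On KP-integrable Hurwitz functions,
arXiv:1405.1395.

\bibitem{BCD1} V. Bonzom, G. Chapuy, M. Do{\l}\k{e}ga, $b$-monotone Hurwitz numbers: Virasoro constraints, BKP
hierarchy, and $O(N)$-BGW integral, arXiv:2109.01499.

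\bibitem{BCD2} V. Bonzom, G. Chapuy, M. Do{\l}\k{e}ga, Enumeration of non-oriented maps via integrability,
Algebr. Comb. 5 (2022), 1363--1390.

\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, Topological recursion for
Kadomtsev--Petviashvili tau functions of hypergeometric type, arXiv:2012.14723.

\bibitem{CD} G. Chapuy, M. Do{\l}\k{e}ga, Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for
multiparametric Jack expansions, Adv. Math. 409 (2022), 108645.

\bibitem{CGS} S. Corteel, A. Goupil, G. Schaeffer, Content evaluation and class symmetric functions, Adv. Math. 188
(2004), 315--336.

\bibitem{DW} A. Dress, W. Wenzel, A simple proof of an identity concerning Pfaffians of skew symmetric matrices,
Adv. Math. 112 (1995), 120--134.

\bibitem{Gan} F. R. Gantmacher, The Theory of Matrices, Vol. 2, Chelsea, 1959.

\bibitem{GI} P. Georgieva, E.-N. Ionel, A Klein TQFT: the local Real Gromov--Witten theory of curves, Adv. Math. 391
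(2021), 107972.

\bibitem{GJ} I. P. Goulden, D. M. Jackson, The KP hierarchy, branched covers, and triangulations, Adv. Math. 219
(2008), 932--951.

\bibitem{GPH} M. Guay-Paquet, J. Harnad, Generating functions for weighted Hurwitz numbers, J. Math. Phys. 58 (2017),
083503.

\bibitem{Gui} T. Guidoni, Signed Real Hurwitz numbers, arXiv:2311.16032.

\bibitem{IOTZ} M. Ishikawa, S. Okada, H. Tagawa, J. Zeng, Generalizations of Cauchy's determinant and Schur's
Pfaffian, arXiv:math/0411280.

\bibitem{JM} M. Jimbo, T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS 19 (1983), 943--1001.

\bibitem{KL} V. Kac, J. van de Leur, The geometry of spinors and the multicomponent BKP and DKP hierarchies, CRM Proc.
Lecture Notes 14 (1998), 159--202.

\bibitem{KO} S. Kerov, G. Olshanski, Polynomial functions on the set of Young diagrams, C. R. Acad. Sci. Paris 319
(1994), 121--126.

\bibitem{Knu} D. E. Knuth, Overlapping Pfaffians, Electron. J. Combin. 3(2) (1996), R5.

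\bibitem{LZ} S. K. Lando, A. K. Zvonkin, Graphs on Surfaces and Their Applications, Springer, 2004.

\bibitem{LO} Ch. Li, A. Yu. Orlov, Products of random Hermitian matrices and brickwork Hurwitz numbers,
arXiv:2512.24720.

\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{MP} A. D. Mednykh, G. G. Pozdnyakova, Number of nonequivalent coverings over a nonorientable compact surface,
Siberian Math. J. 27 (1986), 99--106.

\bibitem{MST} T. Milanov, Y. Shen, H.-H. Tseng, Gromov--Witten theory of Fano orbifold curves, Gamma integral
structures and ADE-Toda hierarchies, arXiv:1401.5778.

\bibitem{NO} S. M. Natanzon, A. Yu. Orlov, BKP and projective Hurwitz numbers, arXiv:1501.01283.

\bibitem{Oka} S. Okada, Applications of minor summation formulas to rectangular-shaped representations of classical
groups, J. Algebra 205 (1998), 337--367.

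\bibitem{Oko} A. Okounkov, Toda equations for Hurwitz numbers, Math. Res. Lett. 7 (2000), 447--453.

\bibitem{OS} A. Yu. Orlov, D. M. Scherbin, Hypergeometric solutions of soliton equations, Theoret. Math. Phys. 128
(2001), 906--926.

\bibitem{OST} A. Yu. Orlov, T. Shiota, K. Takasaki, Pfaffian structures and certain solutions to BKP hierarchies I.
Sums over partitions, arXiv:1201.4518.

\end{thebibliography}

\end{document}
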